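# Friction in a free gas for arbitrary data: global relaxation, exact tails and velocity reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigid body driven by a constant force through a collisionless gas is known to approach its terminal velocity at an algebraic rate, provided it starts very close to that velocity. We remove the smallness assumption. For every force and every initial velocity, a global solution exists and every solution relaxes at rate $O(t^{-d-p})$. This holds for arbitrary convex bodies with specular reflection, and for cylinders with diffuse or mixed reflection. We show that the rate is attained on large explicit ranges of data, and we identify the leading coefficient for diffuse reflection. We also prove a global form of the Chen–Strauss reversal criterion and settle its thermal borderline case. Finally, we prove algebraic decay for a linear pendulum of arbitrary amplitude and stiffness.

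## 1. Introduction

### 1.1 Previous results

Let a body move with velocity $V(t)$ along a line in $\mathbb R^d$, under a constant force $E$, in a gas of non-interacting molecules. A molecule can hit the body many times, so the drag depends on the whole past motion. Write $V_0=V(0)$, and let $V_\infty$ be the velocity at which the steady drag equals $E$.

For a specularly reflecting disk, Caprino, Marchioro and Pulvirenti [CMP] proved that $V_\infty-V(t)$ is of order $t^{-d-2}$. Caprino, Cavallaro and Marchioro [CCM] treated $V_0>V_\infty$, where $V-V_\infty$ changes sign. They also treated non-oscillatory motion under a harmonic force. Cavallaro [Ca] treated convex bodies.

Aoki, Cavallaro, Marchioro and Pulvirenti [ACMP] found the rate $t^{-d-1}$ for diffuse reflection. Chen and Strauss obtained the rate $t^{-d-p}$ for general kernels [CS1]. In [CS2] they found a criterion for the sign change, leaving its equality case open. See also the monograph [BCM].

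**All these theorems are perturbative:** $|V_0-V_\infty|$ must be sufficiently small. To my knowledge, even the convergence $V(t)\to V_\infty$ was not known for general data, for example for a body falling from rest under a force that is not small. For large data and for the oscillating pendulum there was numerical evidence [ATC, TA].

Iatcenko and Sun [IS] proved uniqueness for large data for $d=1$ and diffuse reflection. They note that existence had been studied only near equilibrium. The recent paper [CDL], on a Boltzmann piston near equilibrium, contains an up-to-date survey.

### 1.2 The model

Let $d\ge1$, and let $\Omega\subset\mathbb R^d$ be compact and convex with nonempty interior. The body has unit mass and occupies $\Omega+X(t)e_1$, with $\dot X=V$. Let $D$ be the interior of the projection of $\Omega$ on $e_1^\perp$, and let $\Sigma$ be the part of $\partial\Omega$ lying over $D$.

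Let $n(x)$ be the outer unit normal, chosen measurably where it is not unique. The sign $\sigma=\operatorname{sgn}n_1$ splits $\Sigma$ into a front face $\Sigma^+$ and a back face $\Sigma^-$. The rest of $\partial\Omega$ reflects specularly and plays no role. For $d=1$, $\Sigma$ consists of two points and $|D|=1$.

The initial gas density $f_0(v)$ is continuous, strictly positive, and decays faster than any power. For $q=(t,x,v)$ with $x\in\Sigma$, put
$$z=(V(t)e_1-v)\cdot n(x),\qquad d\nu=|z|\,dt\,dS(x)\,dv,\qquad v^*=v+2zn .$$
We call $q$ *incoming* if $z>0$ and *outgoing* if $z<0$. An incoming density $g$ produces an outgoing density $\mathcal Kg$, in one of two ways.

**Case I.** The body $\Omega$ is arbitrary and reflection is specular: $\mathcal Kg(t,x,v)=g(t,x,v^*)$. We set $\alpha=0$.

**Case II.** The body is a right cylinder with axis $e_1$; its length is irrelevant. We assume $f_0=a(v_1)b(v_\perp)$ with $\int b=1$. For some $\alpha\in[0,1]$,
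$$\mathcal Kg(t,x,v)=(1-\alpha)g(t,x,v^*)+\alpha\, b(v_\perp)\int_{z'>0}k(|z|,z')\,g(t,x,v')\,dv'. \tag{1}$$
Here $k$ is continuous, $0\le k(r,z)\le C(1+z)^C$, and $\int_0^\infty rk(r,z)\,dr=z$.

In both cases $\mathcal K$ conserves the mass flux. The momentum transfer is described by
$$\ell(z)=(2-\alpha)z^2+\alpha\int_0^\infty r^2k(r,z)\,dr . \tag{2}$$
We assume that $\ell$ is continuous, strictly increasing and polynomially bounded, and that $\ell(z)\sim\lambda z^p$ as $z\downarrow0$, with $\lambda,p>0$. For specular reflection $p=2$.

*Maxwell's case* is Case II with $f_0=\rho e^{-|v|^2}$ and $k(r,z)=2ze^{-r^2}$. If $\alpha>0$, it has $p=1$ and $\lambda=\alpha\sqrt\pi/2$.

Let $\langle V\rangle_{s,t}$ be the mean of $V$ on $[s,t]$. Relative to the body, the backward free path of an incoming $q$ is
$$y_q(s)=x+(t-s)(\langle V\rangle_{s,t}e_1-v).$$
Since $(y-x)\cdot n(x)\le0$ for $y\in\Omega$, we have, for $s<t$,
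$$y_q(s)\in\Omega\quad\Longrightarrow\quad 0<z\le n_1\big(V(t)-\langle V\rangle_{s,t}\big). \tag{3}$$
The inequality fails for $s$ near $t$. So if $y_q$ meets $\Omega$ during $[0,t)$, it does so for a last time $\tau$, and we put $Tq=(\tau,y_q(\tau),v)$.

The set $\mathcal R$ of *recollisions* consists of the $q$ for which $Tq$ exists and is an outgoing point. The incoming density $f$ and the drag $F$ satisfy
$$f=\mathcal Lf,\qquad \mathcal Lg:=\begin{cases}(\mathcal Kg)\circ T&\text{on }\mathcal R,\\ f_0&\text{off }\mathcal R,\end{cases} \tag{4}$$
$$F(t)=\int_\Sigma n_1\int_{z>0}\ell(z)\,f\,dv\,dS . \tag{5}$$
This is the usual formulation along characteristics [CMP, CS1].

A *solution* consists of a locally absolutely continuous $V$ and a density $f\ge0$ that is $\nu$-integrable on bounded time intervals. They must satisfy (4), (5) and $\dot V=E-F$ almost everywhere.

Let $F_0(w)$ be (5) with $V=w$ and $f=f_0$. If $a_n$ is the marginal of $f_0$ in the direction $n$, then
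$$F_0'(w)=\int_\Sigma n_1^2\int_0^\infty a_n(n_1w-z)\,d\ell(z)\,dS$$
is continuous and positive. Also $F_0(\pm\infty)=\pm\infty$. Define $V_\infty$ by $F_0(V_\infty)=E$, and put $B=F_0'(V_\infty)$.

### 1.3 Results

We write $g\asymp h$ if $g/h$ lies between two positive constants for all large $t$.

**Theorem 1 (global relaxation).** *In Cases I and II, for all $E,V_0\in\mathbb R$, there is a global solution, and every solution satisfies*
$$V(t)-V_\infty=O(t^{-d-p}).$$
*In Case II with $\alpha=1$, moreover, $t^{d+p}(V(t)-V_\infty)\to\Lambda/B$, where $\Lambda$ is given by (14).*

Call the system *thermal* in Maxwell's case, and in Case I when $f_0$ is a strictly decreasing function of $|v|$. In both situations, $a$ denotes the one-dimensional marginal of $f_0$.

**Theorem 2 (sharpness and reversal).** *Let the system be thermal and $E\ge0$. Every solution has the following properties.*

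*(a) If $0\le V_0<V_\infty$, then $V_0<V(t)<V_\infty$ for all $t>0$, and $V_\infty-V(t)\asymp t^{-d-p}$.*

*(b) If $V_0>V_\infty$, then $V(t)<V_\infty$ for some $t$.*

*(c) If $V_0>V_\infty$ and*
$$\int_{\Sigma^-}|n_1|\int_0^{|n_1|V_0}\ell(u)a(u)\,du\,dS<E, \tag{6}$$
*then $V_\infty-V(t)\asymp t^{-d-p}$.*

*(d) In Maxwell's case with $\alpha=1$, $E=0$ and $V_0=\gamma\downarrow0$,*
$$\lim_{t\to\infty}t^{d+1}V(t)=-\frac{\pi\rho|D|^2}{6B^3}\,\gamma^3+O(\gamma^4).$$

Condition (6) holds for *every* $V_0$ once $E\ge|D|\int_0^\infty\ell a$, which is the static pressure force on one face.

**Theorem 3 (global reversal criterion).** *In Case II let $V_0>V_\infty$. For $V_\infty\le u<w\le V_0$ put*
$$\psi(w,u)=(1-\alpha)a(2w-u)+\alpha\int_0^\infty k(w-u,z)\,a(w+z)\,dz-a(u).$$
*If $\psi<0$ on this triangle, then every solution has $V(t)<V_\infty$ for some $t$. If $\psi>0$ there, then $V(t)>V_\infty$ for all $t$, and $V(t)-V_\infty\asymp t^{-d-p}$.*

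The criterion of [CS2] is the sign of $\psi(V_\infty,V_\infty)$ for $\alpha=1$. This number vanishes in Maxwell's case with $E=0$, that is, for a body coming to rest in a gas at its own temperature. Theorem 2(b) and (d) settle that case.

**Theorem 4 (pendulum).** *Let $f_0=\rho e^{-|v|^2}$, in Case I or Maxwell's case. Replace the equation of motion by $\dot V=-\kappa X-F$, with any $\kappa>0$. For all initial data there is a global solution, and every solution satisfies*
$$|X(t)|+|V(t)|=O(t^{-d-p}).$$
*If $\alpha=1$, then $t^{d+1}X(t)$ converges. The limit is positive if $V_0=0$ and $X(0)>0$ is sufficiently small, whether or not the motion oscillates.*

We do not prove uniqueness; the theorems apply to all solutions. Lower bounds are proved only in the ranges stated.

The main new ingredient is a maximum principle for the range of $V$ (Section 3). It rests on the positivity of $f$ and does not require recollisions to be a small effect. It is combined with a bound on $f$ that is uniform in time for any bounded motion (Lemma 2).

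The use of Schauder's theorem, the splitting $F=F_0+R$, the sign argument for $R$, and the separation of recollisions at time $t/2$ follow [CMP, CS1, CS2].

## 2. The gas for a prescribed motion

In this section $V$ is any continuous function with $|V|\le K$. The equations are causal, so everything also applies on a finite time interval.

For $q\in\mathcal R$, the points $q$ and $Tq$ lie on the same face. Indeed, between them $y_q$ stays over $D$ and outside $\Omega$. In Case II it follows that $v_1=\langle V\rangle_{\tau,t}$ on $\mathcal R$.

We call a quantity $g[V](q)$ *stable at $q$* if $g[V_j](q_j)\to g[V](q)$ whenever $q_j\to q$ and $V_j\to V$ locally uniformly, with $|V_j|\le K$.

**Lemma 1.** *The map $T$ is injective on $\mathcal R$ and preserves $\nu$. For almost every incoming $q$, either $y_q$ misses $\Omega$ on $[0,t)$ or $q\in\mathcal R$. Both $1_{\mathcal R}$ and $T$ are stable almost everywhere.*

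*Proof.* For fixed $v$, the map $\Theta(t,x)=x+X(t)e_1-tv$ on $[0,\infty)\times\partial\Omega$ is locally Lipschitz, with Jacobian $|z|$. By the area formula,
$$\nu(A)=\iint\#\{(t,x):(t,x,v)\in A,\ \Theta(t,x)=y\}\,dy\,dv .$$
The map $T$ preserves $\Theta$ and $v$. It is injective because $q$ is the first contact after $Tq$. Hence it preserves $\nu$.

Consider the set where $t=0$, or $z=0$, or the normal is not unique. By the area formula its image under $\Theta$ is null. So for almost every $q$, all contacts of its line with the body are transversal and occur at positive times, at points with a unique normal.

For such $q$, the last earlier contact, if there is one, has $z<0$. It lies in $\Sigma$: otherwise $n_1=0$ there, and the line would leave $\mathbb R\times\overline D$ forever. Thus $q\in\mathcal R$.

Now perturb such a $q$, together with $V$. The normal is continuous wherever it is unique, so (3) excludes contacts in a fixed time interval just before $t_j$. On compact subintervals of $(\tau,t)$, the path $y_q$ is at positive distance from $\Omega$. Just before $\tau$ it is in the interior of $\Omega$. Both properties persist under perturbation, so $q_j$ is a recollision for large $j$, and $T[V_j]q_j\to Tq$. The case without contact is handled in the same way. ∎

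**Lemma 2 (uniform barrier).** *There is a function $G(\sigma,v)\ge f_0(v)$, continuous almost everywhere and decaying faster than any power, such that $\mathcal LG\le G$ for every motion with $|V|\le K$.*

*Proof.* *Case I.* For outgoing $v$ and $c\in\mathbb R$,
$$|v^*-ce_1|^2-|v-ce_1|^2=4(c-V)\,n_1|z| . \tag{7}$$
This is nonnegative for $c=\sigma K$. We may therefore take $G=g(|v-\sigma Ke_1|)$, where $g(r)=\max_{|v|\ge r-K}f_0(v)$ is nonincreasing.

*Case II.* Put $u=\sigma v_1$ and $N(u)=C_0e^{L(u+K)}$, with $C_0\ge\sup a$. Let $G=N(u)b(v_\perp)$ for $|u|\le K$, and $G=f_0$ otherwise.

On $\mathcal R$ we have $|u|\le K$. Every velocity $v'$ that is incoming at the time and place of $Tq$ satisfies $u'<\sigma V(\tau)<u$. (This monotonicity is also used in [Ko].) Hence $G(v^*)\le G(v)$. The integral in (1), with $g=G$, is at most
$$C_1+\bar k\int_{-K}^uN\le C_1+\frac{\bar k}{L}N(u).$$
Here $\bar k=\sup_{r,\,z\le2K}k(r,z)$, and $C_1=C_1(K)$ bounds the contribution of $f_0$. Choose $C_0\ge2C_1$ and $L\ge2\bar k$. ∎

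Put $\Psi=\mathcal Kf_0-f_0$. It is the excess density emitted when the incoming gas is undisturbed.

**Lemma 3.** *Up to null sets, (4) has exactly one solution that is $\nu$-integrable on bounded time intervals. It is $f=\lim_j\mathcal L^j0$, and it has the following properties.*

*(a) $0\le f\le G$.*

*(b) $f$ is stable almost everywhere, so $V\mapsto F$ is continuous into $L^1_{\rm loc}$. If $\alpha=1$, then for almost every $(t,x)$ the function $\mathcal Kf$ is continuous at all outgoing points $(t,x,v)$.*

*(c) Suppose that $\Psi\circ T\ge0$ for all recollisions on one face up to time $t_*$. Then $f-f_0\ge1_{\mathcal R}\,\Psi\circ T\ge0$ almost everywhere on that face up to time $t_*$. The same holds with all inequalities reversed.*

*Proof.* The map $\mathcal L$ is monotone. So $\mathcal L^j0$ increases and $\mathcal L^jG$ decreases, and both limits are solutions between $0$ and $G$.

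Let $g$ be the absolute value of the difference of two solutions. Then $g\le1_{\mathcal R}(\mathcal Kg)\circ T$. Integrating over $t\le t_*$, and using Lemma 1 and conservation of mass, we get
$$\int e^{-t}g\,d\nu\le\int_{\mathcal R}e^{-t}(\mathcal Kg)\circ T\,d\nu\le\int_{\mathcal R}e^{-\tau}(\mathcal Kg)\circ T\,d\nu\le\int e^{-t}\mathcal Kg\,d\nu=\int e^{-t}g\,d\nu .$$
Since $\tau<t$, equality in the second step forces $(\mathcal Kg)\circ T=0$ almost everywhere on $\mathcal R$. Hence $g=0$. This proves uniqueness and (a).

For (b), let $0\le g[V]\le G$ be stable almost everywhere. The specular part of $\mathcal Kg$ is then stable almost everywhere. By Fubini and dominated convergence, for almost every $(t,x)$ the diffuse part is stable at every outgoing $v$. By Lemma 1, $\mathcal Lg$ is stable almost everywhere.

By induction, all $\mathcal L^j0$ and $\mathcal L^jG$ are stable almost everywhere. They enclose $f$ pointwise, and their difference tends to zero almost everywhere. So $f$ is stable almost everywhere. The other assertions of (b) follow by dominated convergence.

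For (c), the hypothesis says that $\mathcal Lf_0\ge f_0$ on the given face. The faces are uncoupled, so $\mathcal L^jf_0$ increases there. It tends to $f$ almost everywhere, because $0\le f_0\le G$. Hence $f\ge\mathcal Lf_0$. The reversed case is identical. ∎

From now on $f$ denotes the pointwise limit of $\mathcal L^j0$, which satisfies (4) everywhere. We shall repeatedly use
$$\int_\Sigma\int_{0<z\le\delta}\ell(z)\,G\,dv\,dS\le C\delta^{p+1}\qquad(\delta\ge0), \tag{8}$$
where $C$ depends on the motion only through $K$.

## 3. The maximum principle

For $m\le w\le M$ define
$$P_+(w,m)=\int_{\Sigma^+}n_1\int_{v\cdot n<n_1m}\ell(n_1w-v\cdot n)f_0\,dv\,dS,$$
$$P_-(w,M)=\int_{\Sigma^-}|n_1|\int_{v\cdot n<n_1M}\ell(n_1w-v\cdot n)f_0\,dv\,dS,$$
$$\Phi(w;m,M)=P_+(w,m)-P_-(w,M).$$
Thus $\Phi$ is the drag due to those molecules that cannot have met a body whose velocity stayed in $[m,M]$. It is continuous and **strictly increasing in each of its three arguments**. Also $\Phi(w;w,w)=F_0(w)$.

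**Lemma 4.** *Let $|V|\le K$, and suppose that $\langle V\rangle_{s,t}\in[m,M]$ for all $s\in[0,t)$. Then*
$$-C(M-V(t))^{p+1}\le F(t)-\Phi(V(t);m,M)\le C(V(t)-m)^{p+1}. \tag{9}$$

*Proof.* By (3), the molecules counted in $\Phi$ are not recolliding, so $f=f_0$ for them. The other incoming molecules on $\Sigma^+$ have $z\le V(t)-m$. By (8) and $0\le f\le G$, they contribute between $0$ and $C(V(t)-m)^{p+1}$. Likewise, the others on $\Sigma^-$ contribute between $-C(M-V(t))^{p+1}$ and $0$. ∎

The lower error in (9) vanishes at $V=M$, and the upper error vanishes at $V=m$, however large $M-m$ is.

**Corollary 5.** *Let $V$ solve $\dot V=E-F$, with $V([0,t_1])\subset[m,M]$ and $t_1>0$.*

* *If $V(t_1)=M$, then $\Phi(M;m,M)\le E$.*
* *If $V(t_1)=m$, then $\Phi(m;m,M)\ge E$.*

*Moreover $\dot V(0)=E-F_0(V_0)$.*

*Proof.* Suppose $V(t_1)=M$ and $\Phi(M;m,M)>E$. Then (9) gives $\dot V<0$ almost everywhere just before $t_1$, which is impossible. The second statement is symmetric. The last follows from (9) by letting $t\to0$ and $m,M\to V_0$. ∎

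### Boundedness and existence

We claim that there are $m<V_0<M$ with
$$\Phi(m;m,M)<E<\Phi(M;m,M).$$

If $E>0$, choose $m$ so negative that $P_+(m,m)<E$. Then take $M$ large, using $P_+(M,m)\to\infty$ and $P_-(M,M)\to0$. The case $E<0$ is symmetric.

If $E=0$, note that $P_+(V_0,m)$ and $P_-(V_0,M)$ are positive and continuous, and tend to zero as $m\to-\infty$ and $M\to\infty$. Choose $m,M$ to make them equal. Then $\Phi(V_0;m,M)=0$, and strict monotonicity proves the claim.

By Corollary 5, every solution stays in $(m,M)$.

Let $\Pi$ be the projection of $\mathbb R$ onto $[m,M]$, and consider
$$U\longmapsto V_0+\int_0^t\big(E-F[\Pi U]\big)\,ds .$$
By Lemma 3, this map is continuous on $C[0,\infty)$ for locally uniform convergence. Its range is uniformly Lipschitz, hence relatively compact. The Schauder–Tychonoff theorem gives a fixed point. This fixed point is a true solution until it first reaches $m$ or $M$, which by Corollary 5 never happens.

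### Convergence

Take any solution, and now let $m=\liminf_{t\to\infty} V$ and $M=\limsup_{t\to\infty} V$. For each $\delta>0$ and all large $t$, every mean $\langle V\rangle_{s,t}$ with $0\le s<t$ lies in $[m-\delta,M+\delta]$. This is because a fixed initial time interval affects these means only by $O(1/t)$.

Suppose that $\Phi(M;m,M)>E$. Apply (9) on $[m-\delta,M+\delta]$ with $\delta$ small. For almost every large $t$ we obtain
$$V(t)\ge M-\delta\quad\Longrightarrow\quad\dot V(t)\le-\delta .$$
Then $V\le M-\delta$ eventually, contradicting the definition of $M$. Together with the symmetric argument at $m$, this gives
$$\Phi(M;m,M)\le E\le\Phi(m;m,M).$$
Since $\Phi$ is strictly increasing in its first argument, $m=M$. Then $F_0(m)=E$. Hence $V(t)\to V_\infty$.

## 4. The rate of decay

Put
$$W=V-V_\infty,\qquad R=F-F_0(V),\qquad \omega(t)=\max_{[t/2,t]}|W|.$$
Then $\dot W=-QW-R$, where $Q=\int_0^1F_0'(V_\infty+rW)\,dr$. The function $Q$ is bounded above and below by positive constants and tends to $B$. Thus
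$$W(t)=W(0)e^{-\int_0^tQ}-\int_0^te^{-\int_s^tQ}R(s)\,ds . \tag{10}$$

Only recollisions contribute to $R$, and $|f-f_0|\le G$. By (3), *recent* recollisions ($\tau\ge t/2$) have $z\le2\omega$. *Old* ones ($\tau<t/2$) have $z\le\omega+2\langle|W|\rangle_{0,t}$. So (8) gives
$$|R(t)|\le C\big(\omega(t)+\langle|W|\rangle_{0,t}\big)^{p+1}. \tag{11}$$

On $\mathcal R$ we also have $v=\langle V\rangle_{\tau,t}e_1+(x-y_q(\tau))/(t-\tau)$. If $\int_0^tW$ is bounded, old recollisions therefore satisfy $|v-V_\infty e_1|\le C/t$. In that case, for $t\ge1$,
$$|R(t)|\le C\omega(t)^{p+1}+Ct^{-d}\big(\omega(t)+t^{-1}\big)^p . \tag{12}$$
Estimates (11) and (12) do not use the equation of motion.

Fix $\theta\in(\frac1{p+1},1)$, and let $H(t_*)=\sup_{t\le t_*}(1+t)^\theta|W(t)|$. The bracket in (11) tends to zero. For $t\le t_*$ it is also at most $CH(t_*)(1+t)^{-\theta}$. So for each $\varepsilon>0$ there is $t_\varepsilon$, independent of $t_*$, with
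$$|R(t)|\le\varepsilon H(t_*)(1+t)^{-\theta}\qquad(t_\varepsilon\le t\le t_*).$$
By (10), $H(t_*)\le C_\varepsilon+C\varepsilon H(t_*)$. Taking $\varepsilon$ small gives $W=O(t^{-\theta})$.

Now (11) and (10) give $W=O(t^{-\theta(p+1)})$. In particular $W$ is integrable, so (12) applies. By (12) and (10), a bound $W=O(t^{-\beta})$ with $\beta>1$ improves to
$$W=O\big(t^{-\min(\beta(p+1),\,d+p)}\big).$$
Finitely many repetitions give $W=O(t^{-d-p})$.

## 5. The tail

In this section we assume only that $W=O(t^{-d-p})$. Put $Y(s)=\int_s^\infty W$, and let $I\ni0$ be the closure of the range of $Y$.

In a suitable frame moving with velocity $V_\infty$, the body occupies $\Omega-Y(s)e_1$. It leaves behind the *wake*
$$\Omega^*=(\Omega-Ie_1)\setminus\Omega .$$
Almost every $\xi\in\Omega^*$ can be written uniquely as
$$\xi=x'-\zeta e_1,\qquad \zeta\in I\setminus\{0\},\qquad x'\in\Sigma_\zeta:=\Sigma^{-\operatorname{sgn}\zeta},$$
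and $d\xi=|n_1(x')|\,dS(x')\,d\zeta$.

Let $s(\zeta)$ be the last time at which $Y=\zeta$. By Sard's theorem, for almost every $\zeta\in I$ we have $s(\zeta)>0$ and $\zeta W(s(\zeta))>0$. Therefore
$$q_\xi=(s(\zeta),x',V_\infty e_1)$$
is outgoing. It is the event at which the body last uncovered the point $\xi$.

At time $t$ and position $x\in\Sigma$, parametrize velocities by
$$v=V_\infty e_1+\frac{x-Y(t)e_1-\xi}{t},\qquad \xi\in\mathbb R^d .$$
Let $\Delta_t(x,\xi)$ equal $(f-f_0)(q)$ if $q=(t,x,v)$ is incoming, and zero otherwise. Put $\eta=(\xi-x)\cdot n(x)$.

**Lemma 6.** *As $t\to\infty$,*
$$t^{d+p}R(t)=\lambda\int_{\Omega^*}\int_\Sigma n_1\,\eta_+^p\,\Delta_t\,dS\,d\xi+o(1). \tag{13}$$
*For almost every $\xi\in\Omega^*$, the set of $x$ with $\eta>0$ is contained in $\Sigma_\zeta$ and has positive measure. For these $x$, we have $q\in\mathcal R$ for large $t$, and $Tq\to q_\xi$.*

*Proof.* Old recollisions have $\xi$ in a fixed ball, which we take to contain $\Omega^*$. Outside this ball only recent recollisions occur. They contribute $O(\omega^{p+1})=o(t^{-d-p})$ to $R$.

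We have $dv=t^{-d}d\xi$ and
$$tz=\eta+n_1\big(tW(t)+Y(t)\big)=\eta+o(1).$$
Thus $t^p\ell(z_+)\to\lambda\eta_+^p$ uniformly in the ball. Since $\Delta_t$ is bounded, (13) holds with the ball in place of $\Omega^*$. Points $\xi\in\Omega$ contribute nothing, because they have $\eta\le0$.

Fix $x,\xi$ with $\eta>0$. The backward path is
$$y_q(s)=\xi+Y(s)e_1+\frac st\big(x-Y(t)e_1-\xi\big).$$
For large $t$ it has no contact in $[t/2,t)$, since a contact would force $tz\le2t\omega(t)\to0$. If $s_0$ is large and fixed, it has none in $[s_0,t/2]$ either, since there
$$(y_q(s)-x)\cdot n\ge\eta/2-|Y(s)|-|Y(t)|>0 .$$
On $[0,s_0]$ it converges uniformly to $\xi+Y(s)e_1$.

If $\xi\notin\Omega-Ie_1$, this limit path misses $\Omega$. Then $\Delta_t=0$ for large $t$, and (13) follows by dominated convergence.

For almost every $\xi\in\Omega^*$, the limit path is $x'+(Y(s)-\zeta)e_1$. It lies outside $\Omega$ for $s>s(\zeta)$, and in the interior of $\Omega$ just before $s(\zeta)$. We may assume that the normal at $x'$ is unique. Hence $Tq\to q_\xi$, and $q\in\mathcal R$ for large $t$.

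Finally, $\eta\le-\zeta n_1(x)$ by convexity, so $\eta>0$ implies $x\in\Sigma_\zeta$. For $x$ near $x'$, $\eta$ is close to $-\zeta n_1(x')>0$. ∎

**End of the proof of Theorem 1.** In Case II, for $x\in\Sigma_\zeta$ we have $\eta=|\zeta|$ and $n_1=-\operatorname{sgn}\zeta$.

Let $\alpha=1$. The locally Lipschitz map $(s,x')\mapsto x'-Y(s)e_1$ sends null sets to null sets. So Lemma 3(b) shows that $\mathcal Kf$ is continuous at $q_\xi$ for almost every $\xi$. Hence $\Delta_t\to(\mathcal Kf-f_0)(q_\xi)$, and $t^{d+p}R(t)\to-\Lambda$, where
$$\Lambda=\lambda|D|\int_I\operatorname{sgn}(\zeta)|\zeta|^p\int_{\Sigma_\zeta}(\mathcal Kf-f_0)\big(s(\zeta),x',V_\infty e_1\big)\,dS(x')\,d\zeta . \tag{14}$$
By (10) and $Q\to B$, we conclude that $t^{d+p}W(t)\to\Lambda/B$. ∎

The next lemma gives lower bounds for all our reflection laws.

**Lemma 7.** *Let $V$ solve $\dot V=E-F$ with $V_0\ne V_\infty$, and let $\epsilon\in\{1,-1\}$. Suppose that*

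* *$\epsilon\sigma\,\Psi\circ T\ge0$ for all recollisions on the faces $\Sigma_\zeta$, $\zeta\in I\setminus\{0\}$;*
* *$\epsilon\sigma\,\Psi(q_\xi)>0$ for almost every $\xi\in\Omega^*$.*

*Then $-\epsilon W\asymp t^{-d-p}$.*

*Proof.* By Lemma 3(c), for almost every $t$ we have $\epsilon\sigma\Delta_t\ge1_{\mathcal R}\,\epsilon\sigma\,\Psi\circ T\ge0$ almost everywhere on these faces. The function $\Psi$ is continuous at almost every $q_\xi$. Lemma 6 and Fatou's lemma give
$$\operatorname*{ess\,liminf}_{t\to\infty}\ \epsilon\, t^{d+p}R(t)\ge\lambda\int_{\Omega^*}\int_\Sigma|n_1|\,\eta_+^p\,|\Psi(q_\xi)|\,dS\,d\xi .$$
The right side is positive, because $W\not\equiv0$ implies $|\Omega^*|>0$. The lower bound now follows from (10), and the upper bound is Theorem 1. ∎

## 6. Sharpness and reversal

### Proof of Theorem 2

We first claim that, at an outgoing point,
$$V\ge0\ \ (\text{and }v_1\ge0\text{ in Maxwell's case})\quad\Longrightarrow\quad\sigma\Psi\ge0,\ \text{ strictly if }V>0. \tag{15}$$
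For the specular part this follows from (7) with $c=0$. For the diffuse part in Maxwell's case, the ratio of the emitted density to $f_0(v)$ is
$$e^{v_1^2-(v_1-V)^2}J(\sigma V),\qquad J(w)=\int_0^\infty2ze^{-(z-w)^2}dz=\int_{\mathbb R}2(u+w)_+e^{-u^2}du .$$
The function $J$ is strictly increasing, with $J(0)=1$ and $J'(0)=\sqrt\pi$. Also $J(-V)\le e^{-V^2}$ for $V\ge0$.

On the front face $v_1>V\ge0$, so the ratio is at least $J(V)$. On the back face $0\le v_1<V$, so it is at most $e^{v_1^2-V^2}<1$. This proves (15).

Recall that $v_1=\langle V\rangle_{\tau,t}$ for recollisions in Case II. So, as long as $V\ge0$, (15) and Lemma 3(c) give $R\ge0$. By (10), $W\le W(0)e^{-\int_0^tQ}$ during that time.

**(a)** Initially $V$ increases. Until it returns to $V_0$, it is nonnegative and therefore below $V_\infty$. By monotonicity,
$$\Phi(V_0;V_0,V_\infty)<\Phi(V_\infty;V_\infty,V_\infty)=E,$$
so Corollary 5 excludes a return. Hence $V_0<V<V_\infty$ for all $t>0$. By (15), Lemma 7 applies with $\epsilon=1$.

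**(b)** Suppose that $V\ge V_\infty\ge0$ for all time. Then $I\subset[0,\infty)$, and $V(s(\zeta))>V_\infty\ge0$ for almost every $\zeta$. By (15) and Lemma 7, $W<0$ for large $t$. This is a contradiction.

**(c)** As long as $V\ge0$, we have $V\le V_0$. The left side of (6) equals $\Phi(0;0,V_0)$. So, by Corollary 5, $V$ never reaches zero. Lemma 7 again applies with $\epsilon=1$.

**(d)** We first record a formula valid in Maxwell's case with $\alpha=1$ and $V_\infty=0$, whenever $\sup|V|$ and $|I|$ are $O(\gamma)$.

Recollisions then have $z=O(\gamma)$, so $\mathcal K(f-f_0)(q_\xi)=O(\gamma^2)$. With $w=|V(s(\zeta))|$,
$$\Psi(q_\xi)=\rho\big(e^{-w^2}J(-w)-1\big)=-\sqrt\pi\,\rho w+O(\gamma^2).$$
Since $\lambda=\sqrt\pi/2$, (14) becomes
$$\Lambda=-\frac{\pi\rho|D|^2}{2}\int_I\zeta\,|V(s(\zeta))|\,d\zeta+O(\gamma^4). \tag{16}$$

Now let $E=0$ and $V_0=\gamma$. By symmetry $\Phi(0;-2\gamma,2\gamma)=0$, so Corollary 5 gives $|V|<2\gamma$. We may use the barrier for $K=1$, so all constants below are independent of $\gamma$.

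Take $\theta=3/4$ in the definition of $H$. Then (10) and (11) give $H\le C\gamma+C\gamma H$, so $H\le C\gamma$ for small $\gamma$. Using (11) again and the smoothness of $F_0$,
$$|F-BV|\le C\gamma^2(1+t)^{-3/2}.$$
Hence $V(s)=\gamma e^{-Bs}+O(\gamma^2)$. Integrating $\dot V=-F$ over $[s,\infty)$ gives $V(s)=BY(s)+O(\gamma^2)$. Both estimates are uniform in $s$.

The endpoints of $I$ are therefore $O(\gamma^2)$ and $\gamma/B+O(\gamma^2)$, and $V(s(\zeta))=B\zeta+O(\gamma^2)$. So the integral in (16) equals $\gamma^3/(3B^2)+O(\gamma^4)$. Dividing $\Lambda$ by $B$ gives the result. ∎

### Proof of Theorem 3

Initially $V$ decreases, and $\Phi(V_0;V_\infty,V_0)>E$ by monotonicity. By Corollary 5, $V\le V_0$ as long as $V\ge V_\infty$. During that time, recollisions on the back face satisfy
$$V_\infty\le v_1<V(\tau)\le V_0,\qquad\Psi\circ T=\psi(V(\tau),v_1)\,b(v_\perp).$$

Suppose that $\psi<0$ and that $V\ge V_\infty$ for all time. Then $I\subset[0,\infty)$, so only the back face occurs in Lemma 7. That lemma, with $\epsilon=1$, gives $W<0$ for large $t$. This is a contradiction.

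Suppose that $\psi>0$. As long as $W\ge0$, the back face contributes at most $0$ to $R$, by Lemma 3(c). Recollisions on the front face have $z\le W(t)$ by (3), so they contribute at most $CW^{p+1}$. Thus $\dot W\ge-CW$, and $W$ never reaches zero. Lemma 7 with $\epsilon=-1$ completes the proof. ∎

## 7. The pendulum: proof of Theorem 4

Here $V_\infty=0$ and $B=F_0'(0)$. We replace the maximum principle by an entropy inequality.

**Entropy inequality.** Consider a solution on a bounded time interval. Let $\hat f$ equal $f$ on incoming points and $\mathcal Kf$ on outgoing points. Put
$$h=\hat f\log(\hat f/f_0)-\hat f+f_0\ge0 .$$
All integrals below converge, by Lemma 3(a). We have
$$\int z\hat f\,dv=0,\qquad \int_\Sigma\int zf_0\,dv\,dS=0,\qquad F=-\int_\Sigma\int zv_1\hat f\,dv\,dS .$$

The shifted Maxwellian $f_V=f_0(v-Ve_1)$ satisfies $\mathcal Kf_V=f_V$. By Jensen's inequality,
$$\mathcal Kf\,\log(\mathcal Kf/f_V)\le\mathcal K\big(f\log(f/f_V)\big).$$
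Since $\mathcal K$ conserves flux, this gives the Darrozès–Guiraud inequality [DG],
$$\int z\hat f\log(\hat f/f_V)\,dv\ge0 .$$
As $\log(f_V/f_0)=2Vv_1-V^2$, we obtain
$$-\int_\Sigma\int zh\,dv\,dS\le2VF=-\frac d{dt}\big(V^2+\kappa X^2\big).$$

On incoming points, $h=h\circ T$ on $\mathcal R$ and $h=0$ elsewhere. Let $\mathcal O_t$ be the set of outgoing points up to time $t$ that are not in $T\mathcal R$. Integrating in time and using Lemma 1,
$$V(t)^2+\kappa X(t)^2+\int_{\mathcal O_t}h\,d\nu\le K^2:=V_0^2+\kappa X(0)^2 . \tag{17}$$

Existence follows from the fixed point argument of Section 3. We take $\Pi$ to be the projection onto $[-K-1,K+1]$ and replace $E$ by $-\kappa\big(X(0)+\int_0^s\Pi U\big)$. The range of the map is uniformly Lipschitz on each bounded interval, and by (17) the truncation is never active.

**Convergence.** Since $|V|\le K$, outgoing molecules with $|z|>2K$ never return. Incoming molecules with $z>2K$ are not recolliding. For outgoing points with $|z|>2K$, (1) and (7) therefore give
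$$\hat f/f_0=(1-\alpha)e^{4Vn_1|z|}+\alpha\,j(t,x)\,e^{2Vn_1|z|},\qquad0\le j\le C .$$

Fix $c>0$ such that $\{|n_1|\ge c\}$ has positive measure on both faces. Suppose $|V(t)|\ge\delta$. On the part of $\Sigma$ where $Vn_1<0$ and $|n_1|\ge c$, we then have $\hat f\le f_0/2$ for all outgoing velocities with $|z|\ge C_\delta$. So the integral in (17) grows at a rate at least $c_\delta>0$ at such times.

Hence $\{t:|V(t)|\ge\delta\}$ has finite measure for every $\delta>0$. Since $V$ is Lipschitz, $V(t)\to0$.

**Rate.** Write
$$\ddot X+B\dot X+\kappa X=-R-\big(F_0(V)-BV\big).$$
The homogeneous equation is exponentially stable. Since $X$ is bounded, (12) applies. As $p\ge1$ and $V\to0$, the right side is bounded by $o(1)\,\omega(t)+Ct^{-d-p}$.

Let $H(t_*)=\sup_{t\le t_*}(1+t)^{d+p}(|X|+|V|)$. As in Section 4, Duhamel's formula gives $H\le C_\varepsilon+C\varepsilon H$. Hence $|X|+|V|=O(t^{-d-p})$.

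If $\alpha=1$, Lemma 6 and the derivation of (14) apply with $Y=-X$, giving $t^{d+1}R\to-\Lambda$. The Green function of the left side decays exponentially and has integral $1/\kappa$. Therefore $t^{d+1}X(t)\to\Lambda/\kappa$.

**Sign of the limit.** Let $X(0)=\gamma$ and $V_0=0$. By (17) and (11), $F-BV=O(\gamma^2)$ uniformly in time. Hence $(X,V)=\gamma(\chi,\dot\chi)+O(\gamma^2)$ uniformly, where
$$\ddot\chi+B\dot\chi+\kappa\chi=0,\qquad\chi(0)=1,\quad\dot\chi(0)=0 .$$

Let $s_\chi(\beta)$ be the last time at which $\chi=\beta$. For almost every $\beta$ in the range of $\chi$ this crossing is transversal, so $s(-\gamma\beta)\to s_\chi(\beta)$ as $\gamma\downarrow0$. By (16),
$$\gamma^{-3}\Lambda\longrightarrow\frac{\pi\rho|D|^2}{2}\int_{\operatorname{range}\chi}\beta\,|\dot\chi(s_\chi(\beta))|\,d\beta .$$

If $B^2\ge4\kappa$, then $\chi>0$ and the integral is positive.

Otherwise $\chi(s+s_1)=-r\chi(s)$, where $s_1$ is the half-period and $0<r<1$. The range of $\chi$ is $[-r,1]$, and $s_\chi(-r\beta)=s_\chi(\beta)+s_1$ for $0<\beta<1$. The negative levels thus contribute $-r^3$ times what the positive levels contribute, and the integral is again positive. ∎

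## References

[ACMP] K. Aoki, G. Cavallaro, C. Marchioro, M. Pulvirenti, On the motion of a body in thermal equilibrium immersed in a perfect gas, *ESAIM: M2AN* 42 (2008), 263–275.

[ATC] K. Aoki, T. Tsuji, G. Cavallaro, Approach to steady motion of a plate moving in a free-molecular gas under a constant external force, *Phys. Rev. E* 80 (2009), 016309.

[BCM] P. Buttà, G. Cavallaro, C. Marchioro, *Mathematical Models of Viscous Friction*, Lecture Notes in Math. 2135, Springer, 2015.

[Ca] G. Cavallaro, On the motion of a convex body interacting with a perfect gas in the mean-field approximation, *Rend. Mat. Appl.* 27 (2007), 123–145.

[CCM] S. Caprino, G. Cavallaro, C. Marchioro, On a microscopic model of viscous friction, *Math. Models Methods Appl. Sci.* 17 (2007), 1369–1403.

[CDL] S. Chang, R. Duan, S. Liu, On a free boundary problem of the Boltzmann equation, arXiv:2607.24053.

[CMP] S. Caprino, C. Marchioro, M. Pulvirenti, Approach to equilibrium in a microscopic model of friction, *Comm. Math. Phys.* 264 (2006), 167–189.

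[CS1] X. Chen, W. Strauss, Approach to equilibrium of a body colliding specularly and diffusely with a sea of particles, *Arch. Ration. Mech. Anal.* 211 (2014); arXiv:1305.5219.

[CS2] X. Chen, W. Strauss, Velocity reversal criterion of a body immersed in a sea of particles, *Comm. Math. Phys.* 338 (2015); arXiv:1404.0652.

[DG] J.-S. Darrozès, J.-P. Guiraud, Généralisation formelle du théorème H en présence de parois, *C. R. Acad. Sci. Paris A* 262 (1966), 1368–1371.

[IS] A. Iatcenko, W. Sun, Uniqueness of solutions to a gas-disk interaction system, arXiv:1903.09886.

[Ko] K. Koike, Motion of a rigid body in a special Lorentz gas: loss of memory effect, arXiv:1802.04414.

[TA] T. Tsuji, K. Aoki, Decay of a linear pendulum in a free-molecular gas and in a special Lorentz gas, *J. Stat. Phys.* 146 (2012), 620–645.
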